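\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Disc}{\mathbf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\dvol}{\d\mathrm{vol}}
\newcommand{\mres}{\mathbin{\llcorner}}

\title[Optimal volume growth for the calibration energy identity]
{The optimal volume growth for the calibration energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miura and Rupp proved an exact dissipation identity for the calibration energy of a proper oriented mean curvature flow whose initial volume in unit balls is uniformly bounded. We prove the identity under the sole condition $\int^\infty r\d r/\log(e+\mu_0(B_r))=\infty$ on the initial volume measure $\mu_0$, and we show that this condition is optimal. For every growth rate violating it, we construct a properly embedded holomorphic disc in $\C^3$, of at most that growth, from which a nonstatic smooth proper mean curvature flow emanates. In particular, smooth proper mean curvature flow in Euclidean space is not unique. Our identity also holds for an energy defined without any calibration. Consequently, singular area-minimizing cones of any codimension are not initial traces of smooth proper oriented flows.
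\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A noncompact mean curvature flow usually has infinite volume, so the dissipation of volume carries no global information. Miura and Rupp \cite{MR} showed that subtracting a calibration from the volume form restores an exact dissipation law. They assume that the initial volume in unit balls is uniformly bounded. This forces polynomial volume growth and excludes many calibrated submanifolds, for example the graph of $e^{e^z}$ in $\C^2$.

It is natural to ask whether any volume assumption is needed. For curves none is \cite[Remark 2.11]{MR}. We show that in general one is needed, and we find the exact threshold.

\subsection{Calibration energy and area defect}

Let $M^m$ be an oriented manifold without boundary and let $1\le m<n$. A proper immersion $F\colon M\to\R^n$ induces a Radon measure $\mu_F=F_\#\mathrm{vol}$ and a locally integral cycle $\T_F$. If $\phi$ is a calibration \cite{HL}, that is, a closed $m$-form of comass one, then the \emph{calibration energy} of \cite{MR} is
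\[
\E_\phi[F]=\int_M(1-\phi(\tau))\dvol,
\]
where $\tau$ is the oriented tangent plane. We also consider the \emph{area defect}
\[
\Def[F]=\sup_{W,Q}\big(\mu_F(W)-\|\T_F+Q\|(W)\big),
\]
where $W\subset\R^n$ is bounded and open, and $Q$ is an integral $m$-cycle with compact support in $W$. This is the largest amount of volume that compactly supported modifications can save. We have $0\le\Def\le\E_\phi$ for every $\phi$.

A \emph{proper mean curvature flow} is a smooth family of immersions $F_t=F(\cdot,t)$ with $(\partial_tF)^\perp=H$ such that $F$ is proper on $M\times I$ for each compact time interval $I$. Write $\mu_t=\mu_{F_t}$ and $\T_t=\T_{F_t}$. As in \cite{MR}, a flow on $(0,T)$ has the \emph{oriented initial trace} $(\mu_0,\T_0)$ if $\mu_t\rightharpoonup\mu_0$ as Radon measures and $\T_t\rightharpoonup\T_0$ as currents when $t\to0^+$. A flow that is smooth and proper up to $t=0$ has the trace induced by $F_0$. Both energies extend to traces, and $\phi$ may have a small singular set; see Section \ref{sec:prelim}.

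\subsection{Energy identity and its optimality}

Let $B_r\subset\R^n$ be the open ball of radius $r$ about the origin.

\begin{theorem}\label{thm:identity}
Let $F\colon M^m\times(0,T)\to\R^n$ be a proper oriented mean curvature flow with an oriented initial trace $(\mu_0,\T_0)$ such that
\begin{equation}\tag{G}\label{eq:G}
\int_1^\infty\frac{r\d r}{\log(e+\mu_0(B_r))}=\infty.
\end{equation}
Let $\mathcal F=\E_\phi$ for a smooth or coflat calibration $\phi$ on $\R^n$, or let $\mathcal F=\Def$. Then, for all $0\le t_1\le t_2<T$, we have the equality in $[0,\infty]$
\begin{equation}\tag{E}\label{eq:E}
\mathcal F[F_{t_2}]+\int_{t_1}^{t_2}\int_M|H|^2\dvol\d t=\mathcal F[F_{t_1}].
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{MR}, whose hypothesis implies $\mu_0(B_r)\le Cr^n$ for $r\geq1$. Condition \eqref{eq:G} allows $\mu_0(B_r)$ to be as large as $\exp(Cr^2\log r)$. The energy need not be finite. We do not treat the relative version \cite[Theorem 2.2]{MR}, in which $\phi$ is defined only on an open subset.

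Our second result says that no larger growth rate can be admitted.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $n\ge m+4$. Let $v\colon[1,\infty)\to(0,\infty)$ be nondecreasing with
\[
\int_1^\infty\frac{r\d r}{v(r)}<\infty.
\]
Then there are a constant-coefficient calibration $\phi$, a time $T>0$, and a proper oriented mean curvature flow $F\colon\R^m\times[0,T)\to\R^n$, smooth up to $t=0$, such that
\begin{enumerate}
\item $F_0$ is an embedding and $\E_\phi[F_0]=0$;
\item $\mu_0(B_r)\le e^{v(r)}$ for all large $r$;
\item $\int_0^t\int_{\R^m}|H|^2\dvol\d s=\infty$ for every $t\in(0,T)$.
\end{enumerate}
For $(m,n)=(2,6)$, the initial surface is a holomorphic disc in $\C^3$ and $\phi$ is the K\"ahler form.
\end{theorem}

Thus \eqref{eq:E} can fail under the growth $\exp(r^2(\log r)^{1+\delta})$ for any $\delta>0$. For $m\ge2$ and codimension at most three we do not know whether \eqref{eq:G} can be dropped, apart from the case of embedded hypersurfaces in Corollary \ref{cor:hyper}.

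The integral in \eqref{eq:G} is familiar from the uniqueness classes of T\"acklind \cite{Ta} and Grigor'yan \cite[Section 9]{Gr} for the heat equation, and Theorem \ref{thm:sharp} is an analogue of Tychonoff's example \cite{Ty}. Since $F_0$ also generates the static flow, the theorem shows that smooth proper mean curvature flow in Euclidean space is not determined by its initial datum. We know of no earlier example of this.

Uniqueness holds under curvature assumptions, by Chen--Yin \cite{CY} and Lee--Ma \cite{LM}. For proper flows of embedded planar curves it is the subject of a recent preprint of Bajuk \cite{Ba}. The closest counterexample is due to Peachey \cite{Pe}, who moved a properly embedded geodesic by curve shortening flow in a suitably curved plane. Other known forms of nonuniqueness involve a loss of properness at $t=0$, as in \cite{BBF}, or singular initial data, as in \cite{ST,Mo}.

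Tychonoff's solutions are very large at infinity, so they cannot simply be perturbed into solutions of a nonlinear equation. Our disc is designed so that its Jacobi operator admits a solution of Tychonoff type that \emph{decays} pointwise and lies in $L^4$. Quadratic errors then lie in $L^2$, where the stability of holomorphic curves allows us to remove them.

\subsection{Rigidity of minimizing cones}

Applying Theorem \ref{thm:identity} to $\Def$ removes the calibration from \cite[Theorem 1.2]{MR}.

\begin{theorem}\label{thm:cone}
Let $C$ be a conical, locally integral, area-minimizing $m$-cycle in $\R^n$. Every proper oriented mean curvature flow with oriented initial trace $(\|C\|,C)$ is static, and such a flow exists only if $C$ is a finite sum of planes. In particular, a proper oriented self-expander having $(\|C\|,C)$ as a blow-down, in the sense of measures and currents, is a finite union of planes.
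\end{theorem}

For hypercones this follows from the foliations of Hardt--Simon \cite{HS} and Wang \cite{Wa}, as explained in \cite[Section 1.3]{MR}. In arbitrary codimension it was proved in \cite{MR} for cones admitting a coflat calibration.

\subsection{Organization}

Section \ref{sec:identity} contains the proof of Theorem \ref{thm:identity}, and Section \ref{sec:sharp} that of Theorem \ref{thm:sharp}. In Section \ref{sec:app} we deduce Theorem \ref{thm:cone} and treat embedded hypersurfaces.

\section{Energy dissipation identity}\label{sec:identity}

\subsection{Preliminaries and notation}\label{sec:prelim}

We use the standard theory of currents \cite{Si} and write $\M$ for mass. A \emph{coflat calibration} on $\R^n$ is a calibration on the complement of a closed $\mathcal H^m$-null set, extended by zero. It is closed in the sense of distributions \cite[Lemma II.4.8]{HL}. By mollification and dominated convergence,
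\begin{equation}\label{eq:stokes}
Q(\phi)=0\quad\text{for every compactly supported integral $m$-cycle }Q.
\end{equation}

If $(\mu_0,\T_0)$ is an oriented initial trace, then $\T_0$ is a locally integral cycle by the compactness theorem, and $\|\T_0\|\le\mu_0$. For every $t\ge0$ we therefore have a nonnegative measure
\[
\nu_t=\mu_t-\phi(\vec T_t)\|\T_t\|,
\]
and $\E_\phi[F_t]=\nu_t(\R^n)$ for $t>0$. We set $\E_\phi[F_0]=\nu_0(\R^n)$, and define $\Def[F_0]$ by using $(\mu_0,\T_0)$ in place of $(\mu_F,\T_F)$. The inequality $\Def\le\E_\phi$ follows from \eqref{eq:stokes}. Also, $\Def[F_0]=0$ if and only if $\mu_0=\|\T_0\|$ and $\T_0$ is area-minimizing.

For $\zeta\in C^2_c(\R^n\times[0,t])$, write $\zeta^s=\zeta(\cdot,s)$. The first variation formula gives, for $0<t_0<t$,
\begin{equation}\label{eq:brakke}
\mu_t(\zeta^t)-\mu_{t_0}(\zeta^{t_0})
=\int_{t_0}^t\int_M\big(\partial_s\zeta+\langle\D\zeta,H\rangle-|H|^2\zeta\big)\dvol\d s.
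\end{equation}
Fix $t\in(0,T)$. Let $\kappa$ be the image of $|H|^2\dvol\d s$ under the map $(F,s)\colon M\times(0,t)\to\R^n\times(0,t)$, and put
\[
K(r)=\kappa(B_r\times(0,t)),\qquad K(\infty)=\int_0^t\int_M|H|^2\dvol\d s.
\]
We recall the local estimate of Brakke and Ecker; cf.\ \cite[Proposition 4.9]{Ec}.

\begin{lemma}\label{lem:local}
If $r^2\ge2mt$, then $\mu_s(B_r)\le8\mu_0(B_{2r})$ for $0<s\le t$, and $K(r)\le8\mu_0(B_{2r})$.
\end{lemma}

\begin{proof}
The function $\zeta=\big(1-(|x|^2+2ms)/(4r^2)\big)_+^3$ satisfies $\partial_s\zeta-\operatorname{div}_\top\D\zeta\le0$, and $\zeta\ge1/8$ on $B_r\times[0,t]$. Insert it in \eqref{eq:brakke}, use $\int\langle\D\zeta,H\rangle=-\int\operatorname{div}_\top\D\zeta$, and let $t_0\to0^+$.
\end{proof}

In particular, \eqref{eq:brakke} remains valid for $t_0=0$.

\subsection{A general version of the identity}

The proof uses only the growth of the dissipation.

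\begin{proposition}\label{prop:general}
Let $F$ be a proper oriented mean curvature flow with an oriented initial trace, let $t\in(0,T)$, and let $\mathcal F$ be as in Theorem \ref{thm:identity}. If
\begin{equation}\label{eq:GK}
\int_1^\infty\frac{r\d r}{\log(e+K(r))}=\infty,
\end{equation}
then $\mathcal F[F_t]+K(\infty)=\mathcal F[F_0]$.
\end{proposition}

We will compare the times $0$ and $t$ along a slanted slice of the spacetime track. The first lemma provides the slicing function. It encodes Grigor'yan's iteration over dyadic balls and short time intervals \cite[Section 9]{Gr}.

\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:GK}, and let $R\ge1$ and $\eps\in(0,1)$. There are $\zeta\in C_c^\infty(\R^n\times[0,t];[0,1])$ and a Borel function $h\colon\R^n\to[0,\infty)$ such that $\zeta=1$ on $B_R\times[0,t]$, $\partial_s\zeta\le0$, and
\begin{equation}\label{eq:cutoff}
|\D\zeta|^2\le\eps(\zeta+h)|\partial_s\zeta|,\qquad\int h\d\kappa\le1.
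\end{equation}
\end{lemma}

\begin{proof}
For $i\ge0$ put
\[
r_i=2^i(R+1),\quad h_i=\frac{2^{-i-1}}{e+K(3r_i)},\quad
L_i=\log(1+1/h_i),\quad\delta_i=\frac{\eps r_i^2}{8L_i}.
\]
Since $L_i\le i+2+\log(e+K(3r_i))$ and $r_i^2\ge i+2$, we have
\[
\delta_i\ge\frac\eps{16}\min\Big\{1,\frac{r_i^2}{\log(e+K(3r_i))}\Big\}.
\]
Thus $\sum_i\delta_i=\infty$ by \eqref{eq:GK} and the monotonicity of $K$. Set $s_0=t+1$ and $s_{i+1}=s_i-\delta_i$. Finitely many intervals $(s_{i+1},s_i]$ cover $[-1,t+1]$. On the $i$-th interval define
\[
\psi=\frac{\eps(|x|-r_i)_+^2}{4(s_i+\delta_i-s)},\qquad
\hat\zeta=\big((1+h_i)e^{-\psi}-h_i\big)_+.
\]
There $\hat\zeta=1$ on $B_{r_i}$, and $\hat\zeta=0$ outside $B_{2r_i}=B_{r_{i+1}}$, where $\psi\ge L_i$. Hence $\hat\zeta$ is nonincreasing in $s$, including at the times $s_i$. The identity $|\D\psi|^2=\eps\partial_s\psi$ gives, almost everywhere,
\[
|\D\hat\zeta|^2\le\eps\Big(\hat\zeta+\sum_ih_i\chi_{B_{2r_i}}\Big)|\partial_s\hat\zeta|.
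\]
Let $\zeta$ be a spacetime mollification of $\hat\zeta$ at a scale smaller than one, and let $h=\sum_ih_i\chi_{B_{3r_i}}$. The jumps in time only increase $-\partial_s\zeta$. The Cauchy--Schwarz inequality therefore gives the first part of \eqref{eq:cutoff}. The second follows from the choice of $h_i$.
\end{proof}

\begin{lemma}\label{lem:slice}
Assume \eqref{eq:GK}, and let $R\ge1$ and $\eps\in(0,1)$. Let $(\alpha,\beta,\sigma)$ be $(0,t,1)$ or $(t,0,-1)$. There are bounded open sets $O_\alpha,O_\beta\supset B_R$, a compactly supported integer rectifiable current $S$, and a finite number $I\in[K(R),K(\infty)]$ such that
\[
Q'=\T_\beta\mres O_\beta-\T_\alpha\mres O_\alpha+S
\]
is an integral cycle and
\begin{equation}\label{eq:gain}
g:=\mu_\alpha(O_\alpha)-\mu_\beta(O_\beta)-\M(S)\ge\sigma I-\frac\eps2(1+I).
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta$ and $h$ from Lemma \ref{lem:cutoff}. If $\sigma=-1$, replace $\zeta(x,s)$ by $\zeta(x,t-s)$. Then $\sigma\partial_s\zeta\le0$ and \eqref{eq:cutoff} holds. Put $I=\int\zeta\d\kappa$.

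Let $\mathbf S$ be the current in $\R^n\times\R$ defined by the immersion $(F,s)$ of $M\times(0,t)$. Its area element is $\sqrt{1+|H|^2}\dvol\d s$, so it has locally finite mass by Lemma \ref{lem:local}. Stokes' theorem and the convergence to the trace show that, with a suitable orientation,
\[
\partial\mathbf S=\T_\beta\times\{\beta\}-\T_\alpha\times\{\alpha\}.
\]
Let $u=\zeta\circ(F,s)$. By the slicing theorem \cite[\S28]{Si}, for almost every $\lambda\in(0,1)$ the projection of $\partial(\mathbf S\mres\{\zeta>\lambda\})$ to $\R^n$ is an integral cycle of the form
\[
\T_\beta\mres\{\zeta^\beta>\lambda\}-\T_\alpha\mres\{\zeta^\alpha>\lambda\}+S_\lambda,
\]
where $S_\lambda$ is the image under $F$ of the oriented level set $\{u=\lambda\}\subset M\times(0,t)$.

Let $X$ be the vector field on $M\times(0,t)$ with $X(s)=1$ and $\d F(X)=H$. Use the metric for which $X$ is a unit normal to the time slices and the slices carry their induced metrics. Since $H$ is normal, the Jacobian of $F$ on a regular level set of $u$, multiplied by $|\d u|$, equals $\big(X(u)^2+|H|^2|\D^\top\zeta|^2\big)^{1/2}$. Put
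\[
a=|\partial_s\zeta|,\qquad b=-\sigma\langle\D\zeta,H\rangle,\qquad c=|H||\D^\top\zeta|.
\]
Then $a+b=-\sigma X(u)$ and $b^2+c^2\le|H|^2|\D\zeta|^2\le\eps a(\zeta+h)|H|^2$. Consequently
\[
\sqrt{(a+b)^2+c^2}\le a+b+\frac\eps2(\zeta+h)|H|^2.
\]
Indeed, for $a>0$ use $\sqrt{a^2+y}\le a+y/(2a)$, and for $a=0$ we have $b=c=0$. The coarea formula and \eqref{eq:brakke} now give
\[
\int_0^1\M(S_\lambda)\d\lambda\le\mu_\alpha(\zeta^\alpha)-\mu_\beta(\zeta^\beta)-\sigma I+\frac\eps2(1+I).
\]
By the layer-cake formula, \eqref{eq:gain} holds for some admissible $\lambda$ with $S=S_\lambda$, $O_\alpha=\{\zeta^\alpha>\lambda\}$ and $O_\beta=\{\zeta^\beta>\lambda\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
If $\mathcal F=\E_\phi$, let $\mathcal F_R[F_s]=\nu_s(B_R)$. If $\mathcal F=\Def$, let $\mathcal F_R[F_s]$ be the supremum defining $\Def[F_s]$, restricted to $W\subset B_R$. In both cases $\mathcal F_R\uparrow\mathcal F$ as $R\to\infty$. In the notation of Lemma \ref{lem:slice}, we claim that
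\begin{equation}\label{eq:compare}
\mathcal F[F_\alpha]\ge\mathcal F_R[F_\beta]+g.
\end{equation}
For $\E_\phi$, the relations $Q'(\phi)=0$ and $S(\phi)\le\M(S)$ give $\nu_\alpha(O_\alpha)-\nu_\beta(O_\beta)\ge g$, which implies the claim. For $\Def$, let $Q$ be an integral cycle compactly supported in an open set $W\subset B_R$. Then
\[
\T_\alpha+Q'+Q=\T_\alpha\mres(\R^n\setminus O_\alpha)+S+(\T_\beta+Q)\mres O_\beta.
\]
For a large ball $W'$ it follows that
\[
\mu_\alpha(W')-\|\T_\alpha+Q'+Q\|(W')\ge g+\mu_\beta(W)-\|\T_\beta+Q\|(W),
\]
and again the claim holds.

For the two choices of $(\alpha,\beta,\sigma)$, \eqref{eq:gain} and \eqref{eq:compare} yield
\begin{align*}
\mathcal F_R[F_t]+(1-\eps/2)K(R)&\le\mathcal F[F_0]+\eps/2,\\
\mathcal F_R[F_0]&\le\mathcal F[F_t]+(1+\eps/2)K(\infty)+\eps/2.
\end{align*}
Let $\eps\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
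By Lemma \ref{lem:local}, \eqref{eq:G} implies \eqref{eq:GK} on $(0,t_2)$, and hence also on $(t_1,t_2)$. Apply Proposition \ref{prop:general} with initial time $t_1$.
\end{proof}

\section{Optimality of the growth condition}\label{sec:sharp}

We first construct the example in $\C^3$. The dot and cross products on $\C^3$ are complex bilinear, $\langle\xi,\eta\rangle=\xi\cdot\bar\eta$ is the Hermitian product, and $\Disc$ is the unit disc. Extend the standard basis $e_1,e_2,e_3$ by $e_{j+3}=e_j$, and let $\pi_j$ be the orthogonal projection onto $e_j^\perp$.

The tangent line of our disc will be close to $\C e_j,\C e_{j+1},\C e_{j+2},\dots$ in turn. A normal field is a $\C^3$-valued function modulo tangent vectors, so each turn almost removes one of its components. Many short steps of this kind produce strong decay over a negligible distance. Occasional long steps make the disc proper.

\subsection{The holomorphic disc}\label{sec:disc}

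Lacunary series are a standard source of proper holomorphic maps; see, e.g., \cite{AD}. We need the following particular one.

Replacing $v$ by $\min\{v,r^3\}$, we may assume $v(r)\le r^3$. For $i\ge2$, put $R_i=4^i$ and $v_i=v(R_i/8)$. The hypothesis on $v$ implies
\begin{equation}\label{eq:sumv}
\sum_iR_i^2/v_i<\infty.
\end{equation}
For large $i$ the integers
\[
b_i=3\big\lfloor10^{-4}v_i/\log v_i\big\rfloor+i
\]
are therefore strictly increasing, with $R_i\le b_i\le R_i^3$ and $b_i\equiv i\pmod3$. Let $J$ be a sufficiently large absolute integer. Choose $i_0\geq2$ so that these properties hold for $i\ge i_0$ and $b_{i_0}>J$. Call the indices $b_i$, $i\ge i_0$, \emph{long}, and all other $j\ge J$ \emph{short}. For $j\ge J$ define
\[
N_j=\Big(\frac{j!}{J!}\Big)^{100},\quad
\rho_j=\begin{cases}R_i&\text{if $j=b_i$ is long},\\ j^{-90}&\text{if $j$ is short},\end{cases}
\quad a_j=N_j\rho_j,\quad d_j=1+\sum_{l=J}^j\rho_l.
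\]
Then $j^{-90}\le\rho_j\le j$, and Stirling's formula gives
\begin{equation}\label{eq:logN}
\log N_j\sim100j\log j,\qquad\log N_{b_i}\sim0.03\,v_i.
\end{equation}
We also have
\begin{equation}\label{eq:dj}
d_j\le2\ \ (j<b_{i_0}),\qquad d_j\le2R_i\ \ (b_i\le j<b_{i+1}),\qquad d_j\le2j.
\end{equation}
Put $a_{J-1}=0$ and $\delta_j=a_{j-1}/a_j$. Then
\begin{equation}\label{eq:delta}
\delta_j\le j^{-9},\qquad\sum_{l<j}a_l\le2a_{j-1},\qquad
\delta_j\le2j^{-100}\ \text{ if $j-1$ is short}.
\end{equation}

Set $\eps=e^{-J^2/2}$ and
\[
f_j(z)=\sum_{l=J}^j\rho_lz^{N_l}e_l,\qquad f_\infty=\lim_{j\to\infty}f_j,\qquad f(z)=f_\infty(z)+z\xi_0.
\]
The series converges on $\Disc$. We choose $\xi_0\in\C^3$ with $|\xi_0|\le\eps/2$ so that $-\xi_0$ is not a difference quotient of $f_\infty$. This is possible because the difference quotients form the image of a complex two-dimensional manifold under a holomorphic map, and hence a null set. Thus $f$ is injective.

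Let $r_J=0$ and $r_j=\exp(-j^2/N_j)$ for $j>J$. The sets $Z_j=\{r_j\le|z|\le r_{j+1}\}$ cover $\Disc$, their Lebesgue measure is at most $2\pi j^2/N_j$, and $r_j<r_{j+1}^2$. For $l>j$ and $|z|\le r_{j+1}\le r_l$, the term $\rho_lz^{N_l}$ and its first two derivatives are bounded by $2l^{200l+1}e^{-l^2}$. Hence
\begin{equation}\label{eq:tail}
|f-f_j|,\ |f'-f_j'|,\ |f''-f_j''|\le\eps\qquad\text{for }|z|\le r_{j+1}.
\end{equation}
In particular, on that disc,
\begin{equation}\label{eq:upper}
|f|\le d_j\le2j,\qquad|f'|,|f_j'|\le2a_j,\qquad|f''|\le2N_ja_j.
\end{equation}
If $r_{j+1}^2\le|z|\le1$, then $|z|^{N_j}\ge\exp(-2(j+1)^{-98})\ge0.9$. By \eqref{eq:delta},
\begin{equation}\label{eq:dominant}
|f_j'\cdot e_j|\ge\tfrac34a_j,\qquad|\pi_jf_j'|\le2a_{j-1}\qquad\text{for }r_{j+1}^2\le|z|\le1.
\end{equation}

\begin{lemma}\label{lem:disc}
The map $f$ is a proper holomorphic embedding. Its second fundamental form satisfies $|A|\le C(1+|f|)^C$ for some $C$, and $\log\mu_f(B_r)\le v(r)/10$ for all large $r$.
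\end{lemma}

\begin{proof}
On $Z_J$ we have $|f'|\ge a_J/2$. For $j>J$ we have $f_j'\cdot e_{j-1}=f_{j-1}'\cdot e_{j-1}$, so \eqref{eq:tail} and \eqref{eq:dominant} give $|f'|\ge a_{j-1}/2$ on $Z_j$. Thus $f$ is an immersion, and on $Z_j$,
\[
|A|\le2|f''|/|f'|^2\le16N_ja_j/a_{j-1}^2\le16j^{381}.
\]
Let $b_i<j\le b_{i+1}$ with $i\geq i_0$, and let $z\in Z_j$. Since $e_{b_{i+1}}\perp e_{b_i}$,
\[
|f(z)\cdot e_{b_i}|\ge0.9R_i-\sum_{i'<i}R_{i'}-\sum_{l\ge J}l^{-90}-\eps\ge R_i/2.
\]
So $f$ is proper. Moreover $j\le R_{i+1}^3\le(8|f(z)|)^3$, which proves the curvature bound.

If $R_i/8\le r\le R_i/2$, the same estimate gives $f^{-1}(B_r)\subset\{|z|\le r_{b_i+1}\}$. For large $i$, \eqref{eq:upper} and \eqref{eq:logN} then yield
\[
\mu_f(B_r)\le4\pi a_{b_i}^2\le N_{b_i}^3\le e^{v_i/10}\le e^{v(r)/10}.\qedhere
\]
\end{proof}

\subsection{A first-order system}

Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, and let $P$ be the orthogonal projection onto the normal space $(\C f')^\perp$. The Jacobi operator of $f$ is
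\begin{equation}\label{eq:jacobi}
LY=\Delta^\perp Y+\sum_{i,j}\operatorname{Re}\langle Y,A_{ij}\rangle A_{ij}
=\frac4{|f'|^2}P\partial(P\bar\partial Y).
\end{equation}
This factorization is classical \cite{Ss}. It follows from $[P\partial,P\bar\partial]Y=|f'|^{-2}\langle Y,Pf''\rangle Pf''$ and the fact that the sum in \eqref{eq:jacobi} equals $2|f'|^{-4}\langle Y,Pf''\rangle Pf''$. In particular, $L$ is complex linear.

Suppose that $\C^3$-valued functions $V,U$ satisfy
\begin{equation}\label{eq:dirac}
\bar\partial V=k\,\overline{f'}\times U,\qquad\partial U=k\,V\times f'
\end{equation}
for some $k\in\C$. Since $\overline{f'}\times U$ is normal and
\begin{equation}\label{eq:triple}
\overline{f'}\times(V\times f')=|f'|^2PV,
\end{equation}
we obtain $L(PV)=4k^2PV$. We solve \eqref{eq:dirac} on each $Z_j$ with $f_j$ in place of $f$. The method is to treat $z$ and $\bar z$ as independent variables, as in Vekua's theory \cite{Ve}.

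\begin{lemma}\label{lem:zones}
There are continuous maps $V_j,U_j\colon Z_j\to\C^3$, $j\ge J$, smooth in the interior and entire in $k$, with the following properties.
\begin{enumerate}
\item They solve \eqref{eq:dirac} with $f_j$ in place of $f$, and $V_J=e^{k\rho_J(z+\bar z)}e_{J+1}$.
\item On the circle $|z|=r_{j+1}$,
\[
V_{j+1}=V_j-\frac{V_j\cdot e_j}{f_j'\cdot e_j}f_j',\qquad
U_{j+1}=U_j-\frac{U_j\cdot e_j}{\overline{f_j'}\cdot e_j}\overline{f_j'}.
\]
\item We have $|V_j|+|U_j|\le C\theta_je^{24|k|d_j}$. Here $C$ is absolute, $\theta_j\le1$ is independent of $k$, and $\theta_j\le N_j^{-2/5}$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct holomorphic solutions $(V,U)$ of
\begin{equation}\label{eq:complex}
\partial_wV=k\,f_j'(w)\times U,\qquad\partial_zU=k\,V\times f_j'(z)
\end{equation}
and define $(V_j,U_j)$ by setting $w=\bar z$. This gives \eqref{eq:dirac} because $f_j$ has real coefficients. For $j=J$ take $(V,U)=e^{k\rho_J(z+w)}(e_{J+1},-e_{J+2})$.

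Let $\mathcal A_j=\{r_j^2<|z|<1\}$. For $z\in\mathcal A_{j+1}$ define
\[
\Pi_j(z)\xi=\xi-\frac{\xi\cdot e_j}{f_j'(z)\cdot e_j}f_j'(z).
\]
This map takes values in $e_j^\perp$, and $\|\Pi_j(z)-\pi_j\|\le3\delta_j$ by \eqref{eq:dominant}. Given the solution at step $j$, the data for step $j+1$ are the bounded holomorphic functions
\begin{equation}\label{eq:data}
X_{j+1}(z)=\big(\Pi_j(z)V(z,r_{j+1}^2/z),\ \Pi_j(z)U(r_{j+1}^2/z,z)\big),\qquad z\in\mathcal A_{j+1}.
\end{equation}
Write $\|X_j\|$ for the larger of the supremum norms of the two entries of $X_j$.

\emph{Step 1: solution from given data.}
Let $j>J$ and $X_j=(V^0,U^0)$. Put
\[
\Omega_j=\{(z,w)\in\Disc^2:\ |zw-r_j^2|\le2\operatorname{Re}(zw-r_j^2)\}\subset\mathcal A_j\times\mathcal A_j.
\]
Among bounded continuous functions on $\Omega_j$ that are holomorphic in its interior, we solve
\begin{equation}\label{eq:volterra}
\begin{aligned}
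V(z,w)&=V^0(z)+k\int_{r_j^2/z}^wf_j'(s)\times U(z,s)\d s,\\
U(z,w)&=U^0(w)+k\int_{r_j^2/w}^zV(s,w)\times f_j'(s)\d s,
\end{aligned}
\end{equation}
where the integrals are along straight segments. Along either segment, the product of the two variables moves from $r_j^2$ to $zw$ in a direction of argument at most $\pi/3$ in modulus. Thus the points stay in $\Omega_j$, the modulus $|s|$ increases, and $|\d s|\le2\d|s|$. The integral operators preserve the stated class of functions.

Set $\ell(r)=\sum_{l=J}^j\rho_l(r^{N_l}-r_j^{2N_l})$ for $r_j^2\le r\le1$. Then $|f_j'(s)|\le\ell'(|s|)$ and
\[
0\le\ell\le\rho_j+\frac{2j^2}{N_j}\sum_{l<j}a_l\le\rho_j(1+4j^2\delta_j)\le2\rho_j.
\]
In the supremum norm with weight $\exp(-4|k|(\ell(|z|)+\ell(|w|)))$, the integral operator in \eqref{eq:volterra} has norm at most $1/2$. Its Neumann series gives a solution of \eqref{eq:volterra}, entire in $k$, with
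\begin{equation}\label{eq:step}
\begin{gathered}
|V|,|U|\le2e^{16|k|\rho_j}\|X_j\|,\\
|V-V^0(z)|,\ |U-U^0(w)|\le8|k|\rho_je^{16|k|\rho_j}\|X_j\|.
\end{gathered}
\end{equation}
It satisfies \eqref{eq:complex}. Since $(z,\bar z)\in\Omega_j$ for $z\in Z_j$, we obtain (1). Property (2) follows from \eqref{eq:data}.

\emph{Step 2: decay of the data.}
By \eqref{eq:data} and \eqref{eq:step}, on $\mathcal A_{j+1}$,
\[
\|X_{j+1}-\pi_jX_j\|\le\eta_j\|X_j\|,\qquad\eta_j=8(\delta_j+|k|\rho_j)e^{16|k|\rho_j}.
\]
Put $\Lambda_j=\exp(8\delta_j+24|k|(\rho_j+j^{-2}))\ge1+\eta_j$. Then always $\|X_{j+1}\|\le\Lambda_j\|X_j\|$. If $j-1$ and $j$ are short, \eqref{eq:delta} also gives
\[
\eta_j\le8j^{-88}(1+|k|j^{-2})e^{16|k|\rho_j}\le8j^{-88}\Lambda_j.
\]
Both entries of $X_j$ take values in $e_{j-1}^\perp$. As the ambient space is $\C^3$, this implies $\pi_{j+1}\pi_jX_j=0$. Therefore, if $j-1,j,j+1$ are short,
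\begin{align*}
\|X_{j+2}\|&\le\|\pi_{j+1}X_{j+1}\|+\eta_{j+1}\|X_{j+1}\|\le(\eta_j+\eta_{j+1}\Lambda_j)\|X_j\|\\
&\le(j(j+1))^{-43}\Lambda_j\Lambda_{j+1}\|X_j\|.
\end{align*}
Group the indices $J+1,\dots,j-1$ into consecutive pairs, with at most one index left over. There are at most $\log_4j$ long indices up to $j$, so the last estimate applies to all but $O(\log j)$ pairs. Hence
\[
\|X_j\|\le\theta_j\|X_{J+1}\|\prod_{J<l<j}\Lambda_l,\qquad
\theta_j\le\min\big\{1,N_j^{-0.43}e^{O(\log^2j)}\big\}.
\]
Together with $\|X_{J+1}\|\le e^{2|k|\rho_J}$, \eqref{eq:step} and \eqref{eq:logN}, this proves (3).
\end{proof}

\subsection{The linearized flow}

From now on, $L^q$ refers to the measure $\dvol=|f'|^2\d x\d y$ unless another measure is indicated.

\begin{proposition}\label{prop:linear}
There is a normal field $\mathcal V\not\equiv0$ on $\Disc\times\R$ that solves $\partial_t\mathcal V=L\mathcal V$ in distributions, vanishes for $t\le0$, and satisfies
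\[
e^{|f|/2}\mathcal V\in L^2(\Disc\times(0,T))+L^4(\Disc\times(0,T))\qquad\text{for every }T>0.
\]
\end{proposition}

\begin{proof}
We use the classical device of superposing a holomorphic family of eigenfunctions. Let $\operatorname{Re}p>1/2$ and $k=\sqrt p/2$. Let $\mathcal H$ be the completion of the smooth compactly supported normal fields in the norm $\mathfrak a_1(Y,Y)^{1/2}$, where
\[
\mathfrak a_p(Y,\varphi)=4\int\langle P\bar\partial Y,P\bar\partial\varphi\rangle\d x\d y+p\int\langle Y,\varphi\rangle\dvol.
\]
By \eqref{eq:jacobi}, this is the form of $p-L$. In Steps 1 and 2, the constants $C,c$ are absolute.

\emph{Step 1: gluing.}
Choose smooth radial functions $0\le\chi_j\le1$ on $Z_j$ with $\chi_j=0$ for $|z|\le r_{j+1}^2$, $\chi_j=1$ for $|z|=r_{j+1}$, and $|\D\chi_j|\le CN_{j+1}$. On $Z_j$ set
\[
\tilde V=V_j+\chi_j\frac{V_j\cdot e_j}{f_j'\cdot e_j}(f'-f_j'),\qquad
\tilde U=U_j+\chi_j\frac{U_j\cdot e_j}{\overline{f_j'}\cdot e_j}\big(\overline{f'}-\overline{f_j'}\big).
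\]
By Lemma \ref{lem:zones}(2), the jumps of $\tilde V$ and $\tilde U$ across the circles are multiples of $f'$ and $\overline{f'}$, respectively. Thus $P\tilde V$ and $\overline{f'}\times\tilde U$ are continuous. Also $|\tilde V|\le2|V_j|$ on $Z_j$.

In the interior of each $Z_j$ define
\[
E_1=\bar\partial\tilde V-k\,\overline{f'}\times\tilde U,\qquad E_2=\partial\tilde U-k\,\tilde V\times f'.
\]
The only derivatives of $V_j,U_j$ occurring here are $\bar\partial V_j$ and $\partial U_j$. After substituting their equations, every remaining term contains $f'-f_j'$ or its conjugate. By \eqref{eq:tail}--\eqref{eq:dominant},
\begin{equation}\label{eq:errors}
|E_1|+|E_2|\le C\eps\Big(|k|+\frac{N_{j+1}}{a_j}\Big)(|V_j|+|U_j|)
\le C\eps|p|^{1/2}j^{190}e^{12|p|^{1/2}d_j}.
\end{equation}
Let $\varphi$ be a normal test field. Integrate by parts on each $Z_j$; the boundary terms cancel by continuity. Using \eqref{eq:triple}, we find
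\begin{equation}\label{eq:residual}
\mathfrak a_p(P\tilde V,\varphi)=4\int\big(\langle E_1,P\bar\partial\varphi\rangle-k\langle\overline{f'}\times E_2,\varphi\rangle\big)\d x\d y.
\end{equation}

\emph{Step 2: exact eigenfunctions.}
Write $E=(E_1,E_2)$. By \eqref{eq:upper}, \eqref{eq:errors}, and the bound on the Lebesgue measure of $Z_j$,
\[
\|e^{|f|/2}E\|_{L^2(\d x\d y)}\le C\eps|p|^{1/2}\Sigma(p),\qquad
\Sigma(p)=\sum_{j\ge J}j^{191}e^jN_j^{-1/2}e^{12|p|^{1/2}d_j}.
\]
The series converges locally uniformly, by \eqref{eq:logN} and \eqref{eq:dj}. The Lax--Milgram theorem gives $G_p\in\mathcal H$, holomorphic in $p$, such that $\mathfrak a_p(G_p,\varphi)$ equals the right-hand side of \eqref{eq:residual} for all $\varphi\in\mathcal H$. Then
\[
Y_p=P\tilde V-G_p\quad\text{satisfies}\quad LY_p=pY_p.
\]

We estimate $G_p$ by Gaffney's method of exponential weights \cite{Ga}. For $R>0$, the function $\psi=\frac12\min\{|f|,R\}$ has intrinsic gradient $|\nabla\psi|\le1/2$. For $Y\in\mathcal H$,
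\begin{equation}\label{eq:gaffney}
\operatorname{Re}\mathfrak a_0(Y,e^{2\psi}Y)=\mathfrak a_0(e^\psi Y,e^\psi Y)-\int|\nabla\psi|^2|e^\psi Y|^2\dvol.
\end{equation}
Testing the equation of $G_p$ with $e^{2\psi}G_p$ therefore yields
\[
\tfrac14\|e^\psi G_p\|_{\mathcal H}^2\le C|p|^{1/2}\|e^\psi E\|_{L^2(\d x\d y)}\|e^\psi G_p\|_{\mathcal H}.
\]
Letting $R\to\infty$, we get
\begin{equation}\label{eq:Gp}
\|e^{|f|/2}G_p\|_{L^2}\le C\eps|p|\Sigma(p).
\end{equation}

Since $d_j\le2j$ and $N_j\ge J^{100(j-J)}$, we have $\Sigma(1)\le Ce^{26J}$. Thus $\|G_1\|_{L^2}\le Ce^{26J-J^2/2}$. On $Z_J$ we have $\tilde V=V_J$ and $|f'-J^{-90}e_J|\le\eps$, so for $p=1$ we have $\|P\tilde V\|_{L^2(Z_J)}\ge cJ^{-90}$. As $J$ is large,
\begin{equation}\label{eq:nonzero}
Y_1\not\equiv0.
\end{equation}

\emph{Step 3: dependence on $p$.}
Constants may now depend on $f$. Put
\[
\Theta(p)=\sup_{j\ge J}N_j^{-1/15}e^{12|p|^{1/2}d_j}.
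\]
Then $\Sigma(p)\le C\Theta(p)$. By Lemma \ref{lem:zones}(3), $|\tilde V|\le CN_j^{-1/3}\Theta(p)$ on $Z_j$, and by \eqref{eq:upper}, $\mathrm{vol}(Z_j)\le Cj^4N_j$. Hence
\[
\int e^{2|f|}|P\tilde V|^4\dvol\le C\Theta(p)^4\sum_jj^4e^{4j}N_j^{-1/3}\le C\Theta(p)^4.
\]
With \eqref{eq:Gp} this gives
\begin{equation}\label{eq:Yp}
\|e^{|f|/2}P\tilde V\|_{L^4}+\|e^{|f|/2}G_p\|_{L^2}\le C|p|\Theta(p).
\end{equation}

Let $m_i=\frac1{15}\log N_{b_i}$. By \eqref{eq:dj},
\[
\log\Theta(p)\le\max\Big\{24|p|^{1/2},\ \sup_{i\ge i_0}\big(24R_i|p|^{1/2}-m_i\big)\Big\}.
\]
For $\operatorname{Re}p>0$ define, using principal square roots,
\[
\Psi(p)=50\sqrt p+\sum_{i\ge i_0}\Big(\sqrt{m_i^2+(50R_i)^2p}-m_i\Big).
\]
The $i$-th summand has modulus at most $(50R_i)^2|p|/m_i$. The series thus converges to a holomorphic function, by \eqref{eq:sumv} and \eqref{eq:logN}. This is the decisive use of the hypothesis on $v$. The real part of the $i$-th summand is nonnegative and is at least $50R_i\sqrt{|p|/2}-m_i$. Since $50/\sqrt2>34$,
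\begin{equation}\label{eq:multiplier}
|e^{-\Psi(p)}|\,\Theta(p)\le e^{-10|p|^{1/2}}.
\end{equation}

\emph{Step 4: superposition.}
Set
\[
\mathcal V(\cdot,t)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}p=1}e^{pt-\Psi(p)}Y_p\d p.
\]
The integrand is holomorphic with values in $L^2_{\mathrm{loc}}$. By \eqref{eq:Yp} and \eqref{eq:multiplier}, the integral converges absolutely, solves the equation, and has the stated integrability. For $t\le0$, closing the contour to the right gives $\mathcal V=0$. Finally, $\mathcal V\not\equiv0$ by \eqref{eq:nonzero} and the injectivity of the Fourier transform.
\end{proof}

\subsection{The nonlinear flow}

Fix $T>0$ such that $\mathcal V\not\equiv0$ on $\Disc\times(0,T)$.

\begin{proposition}\label{prop:nonlinear}
There is a smooth bounded normal field $Y\not\equiv0$ on $\Disc\times(-\infty,T]$, vanishing for $t\le0$, such that $f+Y$ is a mean curvature flow.
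\end{proposition}

\begin{proof}
The induced metric is complete because $f$ is proper. By Lemma \ref{lem:disc}, we can choose $\varrho=c(1+|f|)^{-C}$ such that each geodesic ball with center $x$ and radius $20\varrho(x)$ is a holomorphic graph of small slope over its tangent line. After rescaling by $1/\varrho(x)$, the graph function and a normal frame have uniform derivative bounds of all orders on the concentric ball of half that radius. The functions $\varrho$ and $e^{|f|}$ vary by bounded factors on these balls.

By Vitali's lemma, we can cover $\Disc$ by geodesic balls $D_\alpha$, with centers $x_\alpha$ and radii $\varrho(x_\alpha)$, such that each doubled ball $2D_\alpha$ meets a bounded number of the others. Write $\beta\sim\alpha$ if $2D_\beta$ meets $2D_\alpha$, and put $w_\alpha=e^{|f(x_\alpha)|}$. Every fixed power of $1/\varrho(x_\alpha)$ is at most $Cw_\alpha^{1/10}$.

All fields below vanish for $t\le0$. Fix $\gamma\in(0,1)$. Let $|\cdot|_{0,\alpha}$ and $|\cdot|_{2,\alpha}$ be the parabolic $C^{\gamma,\gamma/2}$ and $C^{2+\gamma,1+\gamma/2}$ norms on $D_\alpha\times(-\infty,T]$, in graph coordinates. If $(\partial_t-L)Y=h$, the interior estimates for parabolic systems with scalar principal part, applied at scale $\varrho(x_\alpha)$, give
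\begin{equation}\label{eq:schauder}
|Y|_{2,\alpha}\le Cw_\alpha^{1/10}\Big(\sum_{\beta\sim\alpha}|h|_{0,\beta}+\|Y\|_{L^2(2D_\alpha\times(0,T))}\Big).
\end{equation}

If $|Y|/\varrho+|\nabla Y|$ is small, then $f+Y$ is an immersion, and the normal space of $f$ projects isomorphically onto that of $f+Y$. Mean curvature flow is then equivalent to a quasilinear system
\begin{equation}\label{eq:graph}
\partial_tY=LY+\mathcal N(Y).
\end{equation}
Its principal part is scalar and is given by the inverse metric of $f+Y$. Since $f$ is minimal, $\mathcal N$ is a smooth function of $(Y,\nabla Y,\nabla^2Y)$ that vanishes to second order at zero. By rescaling,
\begin{equation}\label{eq:quadratic}
|\mathcal N(Y)-\mathcal N(Y')|_{0,\alpha}\le Cw_\alpha^{1/10}\big(|Y|_{2,\alpha}+|Y'|_{2,\alpha}\big)|Y-Y'|_{2,\alpha}
\end{equation}
whenever $|Y|_{2,\alpha},|Y'|_{2,\alpha}\le C^{-1}w_\alpha^{-1/10}$.

Define Banach spaces of normal fields by the norms
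\[
\|Y\|_{\mathcal X}=\big\|\big(w_\alpha^{2/5}|Y|_{2,\alpha}\big)_\alpha\big\|_{\ell^4},\qquad
\|h\|_{\mathcal Y}=\big\|\big(w_\alpha^{1/2}|h|_{0,\alpha}\big)_\alpha\big\|_{\ell^2}.
\]
We need three facts.

First, $\mathcal V\in\mathcal X$. The balls $2D_\alpha$ have bounded area and bounded overlap, and $\ell^2\subset\ell^4$. Hence Proposition \ref{prop:linear} shows that the numbers $w_\alpha^{1/2}\|\mathcal V\|_{L^2(2D_\alpha\times(0,T))}$ form an $\ell^4$ sequence. Now apply \eqref{eq:schauder}.

Second, $\partial_t-L$ has a bounded right inverse $\mathcal S\colon\mathcal Y\to\mathcal X$. For $h\in\mathcal Y$, let $\mathcal Sh\in L^2(0,T;\mathcal H)\cap C([0,T];L^2)$ be the variational solution with zero initial value. Test its equation with $e^{2\psi}\mathcal Sh$. By \eqref{eq:gaffney} and Gr\"onwall's inequality, and after letting $R\to\infty$,
\[
\|e^{|f|/2}\mathcal Sh\|_{L^2(\Disc\times(0,T))}\le C\|e^{|f|/2}h\|_{L^2(\Disc\times(0,T))}\le C\|h\|_{\mathcal Y}.
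\]
The claim follows from \eqref{eq:schauder} and $\ell^2\subset\ell^4$.

Third, since $\frac12+\frac1{10}\le\frac45$, \eqref{eq:quadratic} and H\"older's inequality give
\[
\|\mathcal N(Y)-\mathcal N(Y')\|_{\mathcal Y}\le C\big(\|Y\|_{\mathcal X}+\|Y'\|_{\mathcal X}\big)\|Y-Y'\|_{\mathcal X}
\]
on a small ball in $\mathcal X$.

For small $\lambda>0$, the map $Y\mapsto\lambda\mathcal V+\mathcal S\mathcal N(Y)$ is therefore a contraction of the closed ball of radius $2\lambda\|\mathcal V\|_{\mathcal X}$. Its fixed point $Y$ is bounded and solves \eqref{eq:graph}. It is not zero, because $\mathcal V\not\equiv0$. Interior regularity shows that $Y$ is smooth, including across $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $t_*\in[0,T)$ be the largest time up to which $Y$ vanishes, and set $F_t=f+Y(\cdot,t_*+t)$ for $0\le t<T-t_*$. This flow is proper because $Y$ is bounded. Its initial datum $f$ is calibrated by the K\"ahler form $\omega$, and Lemma \ref{lem:disc} gives (1) and (2).

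Suppose that the integral in (3) is finite for some $t>0$. Then \eqref{eq:GK} holds, and Proposition \ref{prop:general} forces $H\equiv0$ on $(0,t)$. Thus $\partial_tY=0$ on $(t_*,t_*+t)$, contrary to the choice of $t_*$. As $\Disc$ is diffeomorphic to $\R^2$, this proves the theorem for $(m,n)=(2,6)$.

In general, take the product with $\R^{m-2}$ inside $\C^3\times\R^{m-2}\subset\R^n$, and let $\phi=\omega\wedge\d y_1\wedge\dots\wedge\d y_{m-2}$. The volume in $B_r$ increases by a factor of at most $(2r)^{m-2}$. Since $v(r)/r^2\to\infty$, property (2) is preserved.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Area-minimizing initial data}

\begin{corollary}\label{cor:static}
Let $\T_0$ be a locally integral area-minimizing $m$-cycle in $\R^n$ such that $\mu_0=\|\T_0\|$ satisfies \eqref{eq:G}. Every proper oriented mean curvature flow with oriented initial trace $(\mu_0,\T_0)$ satisfies $H\equiv0$ and $(\mu_t,\T_t)=(\mu_0,\T_0)$ for all $t$.
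\end{corollary}

\begin{proof}
Since $\Def[F_0]=0$, Theorem \ref{thm:identity} gives $H\equiv0$. Then $\mu_t=\mu_0$ by \eqref{eq:brakke}. Moreover, $F$ has rank $m$ on $M\times(0,t)$, so the projection to $\R^n$ of the spacetime current in Lemma \ref{lem:slice} vanishes. Its boundary is $\pm(\T_t-\T_0)$.
\end{proof}

By Theorem \ref{thm:sharp}, condition \eqref{eq:G} is optimal here as well.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We have $\|C\|(B_r)=r^m\|C\|(B_1)$, so Corollary \ref{cor:static} applies and $C=\T_{F_t}$. The blow-up of $\T_{F_t}$ at the origin is the sum of the tangent planes at the finitely many points of $F_t^{-1}(0)$. The cone $C$ equals its own blow-up, which proves the first assertion.

A self-expander $G$ generates the flow $\sqrt{2t}\,G$, and the blow-down assumption says that this flow converges to $(\|C\|,C)$ along a sequence $t_j\to0^+$. By \cite[Proposition 2.8]{MR}, if the measures and currents of a proper oriented mean curvature flow converge along one such sequence, then they converge as $t\to0^+$. The first assertion therefore applies.
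\end{proof}

\subsection{Embedded hypersurfaces}

In contrast with the embedded examples of Theorem \ref{thm:sharp}, embedded hypersurfaces need no volume hypothesis.

\begin{corollary}\label{cor:hyper}
Let $F\colon M^m\times[0,T)\to\R^{m+1}$ be a proper oriented mean curvature flow such that $F_0$ embeds each component of $M$. If $\E_\phi[F_0]<\infty$ for a coflat calibration $\phi$, then \eqref{eq:E} holds with $\mathcal F=\E_\phi$.
\end{corollary}

\begin{proof}
All terms in \eqref{eq:E} are additive over components, so we may assume that $M$ is connected. Then $F_0(M)$ bounds an open set $\Omega$. For almost every $r$, applying \eqref{eq:stokes} to the boundary of $\Omega\cap B_r$ gives
\[
\mu_0(B_r)\le\E_\phi[F_0]+\mathcal H^m(\partial B_r).
\]
Hence \eqref{eq:G} holds.
\end{proof}

\end{document}
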